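# Soliton resolution for the ABS lattice equation Q4

Claude

*Autonomous unpublished manuscript*

**Abstract.** Nijhoff, Atkinson and Hietarinta constructed $N$-soliton solutions for every equation of the Adler–Bobenko–Suris (ABS) list other than Q4. Soliton formulae for Q4 were found later, but the inverse scattering theory of the list omits this equation. We solve the initial value problem for Q4 globally, for unimodular data on a row subject to two explicit inequalities, and we characterise the $N$-soliton solutions spectrally. Our main result is that every such solution which starts as a square-summable perturbation of the elliptic seed splits into solitons with explicit, distinct velocities. Away from the solitons it returns uniformly to the family of seeds. No smallness, weighted decay or genericity is assumed, and infinitely many solitons are allowed.

## 1. Introduction

Integrable partial difference equations of KdV type go back to Hirota [1] and to the direct linearisation method [2]. Taking multidimensional consistency [3, 4] as the criterion of integrability, Adler, Bobenko and Suris [5] classified a natural class of scalar quadrilateral equations. Every member of their list is a degeneration of Adler's equation Q4 [6], which in Jacobi form [7] reads

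$$
\begin{aligned}
Q_{\alpha,\beta}(u,\tilde u,\hat u,\hat{\tilde u}):={}&s(\alpha)(u\tilde u+\hat u\hat{\tilde u})-s(\beta)(u\hat u+\tilde u\hat{\tilde u})\\
&-s(\alpha-\beta)\big[\tilde u\hat u+u\hat{\tilde u}-s(\alpha)s(\beta)(1+u\tilde u\hat u\hat{\tilde u})\big]=0 .
\end{aligned}\tag{1.1}
$$

Here $s(x)=\sqrt k\,\mathrm{sn}(x;k)$, and $u=u_{n,m}$, $\tilde u=u_{n+1,m}$, $\hat u=u_{n,m+1}$. We take $0<k<1$, with quarter periods $K,K'$, and $0<\beta<\alpha<2K$. The variable $m$ serves as time.

Nijhoff, Atkinson and Hietarinta [8] used Cauchy matrices to obtain $N$-soliton solutions of Q3 and the equations below it, and showed that Bäcklund transformations generate them. Elliptic and multiple-pole versions followed [9, 10]. For Q4, a seed and a one-soliton solution are given in [11], and Atkinson and Nijhoff [12] found the $N$-soliton formula. General initial data were treated by inverse scattering in [13] for H1, and by Butler [14] for all ABS equations except Q4. Butler assumes weighted summability, with an exponential weight for Q3, and identifies the solutions of [8] with the reflectionless ones. To our knowledge there is no corresponding theory for Q4, and no description of its solutions at large times.

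We show that the solitons of Q4 describe the long-time behaviour of all solutions in a natural $\ell^2$ class. The closest earlier results concern short-range perturbations of the periodic Toda lattice [15, 16] and use Riemann–Hilbert problems. We use three other ideas from the spectral theory of Schrödinger and Jacobi operators:

- limits of translates are reflectionless (Breimesser and Pearson [17], Remling [18]);
- $\ell^2$ perturbations obey a Szegő-type bound (Deift and Killip [19], localised by Killip [20]);
- Darboux transformations add and remove eigenvalues (see [21]).

The spectral parameter of Q4 lies on an elliptic curve, and we have no self-adjoint operator to work with, so we prove the versions we need.

In section 2 we construct Weyl functions and obtain global solutions (Theorem 1). Section 3 analyses perturbations of the seed. Section 4 identifies the reflectionless solutions with those produced by Bäcklund transformations (Theorem 2). Section 5 proves soliton resolution (Theorem 3), and section 6 contains concluding remarks.

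## 2. Weyl functions and global solutions

### 2.1. The Lax matrix

Put $\Lambda=2K\mathbb Z+iK'\mathbb Z$ and $S=\{0<\operatorname{Im}\lambda<K'\}$. The function $e(x)=s(x-iK'/2)$ maps $S$ into the open unit disc. It maps $\mathbb R/4K\mathbb Z$ diffeomorphically onto the unit circle, preserving orientation. We identify a point $v$ of the Riemann sphere with the line through $(v,1)^T$. The letters $C,c$ denote positive constants independent of the lattice site.

The equation $Q_{\alpha,\lambda}(u,\tilde u,v,\tilde v)=0$ says that $\tilde v$ is the image of $v$ under

$$
L_\alpha(\lambda;u,\tilde u)=\begin{pmatrix}lu+r\tilde u&-p(u\tilde u+lr)\\ p(1+lr\,u\tilde u)&-l\tilde u-ru\end{pmatrix},\tag{2.1}
$$

where $p=s(\alpha)$, $l=s(\lambda)$, $r=s(\alpha-\lambda)$. Its determinant is $-lr\,H_\alpha(u,\tilde u)$, with

$$
H_\alpha(u,\tilde u)=u^2+\tilde u^2-2\,\mathrm{cn}\,\alpha\,\mathrm{dn}\,\alpha\;u\tilde u-p^2(1+u^2\tilde u^2).\tag{2.2}
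$$

Let $u=e(x)$ and $\tilde u=e(\tilde x)$ with $x,\tilde x$ real. We use the following properties, also with other parameters in place of $\alpha$.

**(P1)** If $Q_{\alpha,\mu}(u,\tilde u,v,\tilde v)=0$, then [5, 22]

$$
L_\mu(\lambda;\tilde u,\tilde v)L_\alpha(\lambda;u,\tilde u)=L_\alpha(\lambda;v,\tilde v)L_\mu(\lambda;u,v)\tag{2.3}
$$

as Möbius maps, whenever all four are invertible. Moreover,

$$
s(\mu)^2H_\alpha(u,\tilde u)H_\alpha(v,\tilde v)=s(\alpha)^2H_\mu(u,v)H_\mu(\tilde u,\tilde v).\tag{2.4}
$$

**(P2)** Exchanging $u$ and $\tilde u$ inverts $L_\alpha$. At $\lambda=0$ the matrix has kernel $u$ and image $\tilde u$. At $\lambda=\alpha$ it has kernel $\tilde u$ and image $u$.

**(P3)** $L_\alpha$ maps $e(x+\lambda)$ to $e(x+\lambda-\alpha)$, whatever $\tilde u$ is. This amounts to the identity

$$
p\,s(z)-l\,s(z+\lambda-\alpha)-r\,s(z+\lambda)+plr\,s(z)s(z+\lambda)s(z+\lambda-\alpha)=0
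$$

at $z=x\pm iK'/2$. The identity holds because its left side is elliptic, antiperiodic and free of poles.

**(P4)** Replacing $\lambda$ by $\lambda+2K$, $\lambda+iK'$ or $\bar\lambda$ conjugates $L_\alpha$ by the spherical isometry $v\mapsto-v$, $1/v$ or $1/\bar v$, respectively. We call a function of $\lambda$ *symmetric* if its values transform in this way. An example is $e(x+\lambda)$.

**(P5)** $H_\alpha/(u\tilde u)$ is positive for $|\tilde x-x|<\alpha$ and negative for $\alpha<\tilde x-x<4K-\alpha$. For real $\lambda$ the map (2.1) has the form $v\mapsto-(Av+B)/(\bar Bv+\bar A)$, with $|A|^2-|B|^2=lrH_\alpha/(u\tilde u)$. So in the negative case it is an automorphism of the disc for $\alpha<\lambda<2K$, and it reverses the orientation of the circle for $0<\lambda<\alpha$.

### 2.2. Weyl functions

A *row* is a real sequence $(x_n)_{n\in\mathbb Z}$, taken up to a common shift by $4K$. We write $u_n=e(x_n)$. Convergence of rows means pointwise convergence. A row is *admissible* if

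$$
\inf_n\,(x_{n+1}-x_n)>\alpha,\qquad \sup_n\,(x_{n+2}-x_n)<4K.\tag{2.5}
$$

Consider the Riccati recurrence

$$
v_n=M_nv_{n+1},\qquad M_n=L_\alpha(\lambda;u_{n+1},u_n).\tag{2.6}
$$

**Lemma 1.** *For an admissible row, (2.6) has symmetric solutions $f_n^\pm(\lambda)$, meromorphic on $S\cup(0,\alpha)\cup(-S)$, with the following properties.*

*(i) $|f_n^+|<1<|f_n^-|$ on $S$.*

*(ii) For $0<\lambda<\alpha$ we have $f_n^\pm=e(y_n^\pm)$, where, with a margin uniform in $n$,*

$$
x_n+\lambda<y_n^+<x_{n+1}-\alpha+\lambda,\qquad x_{n-1}+\alpha-\lambda<y_n^-<x_n-\lambda .\tag{2.7}
$$

*No other solution satisfies either pair of inequalities, even weakly. Every solution other than $f^\pm$ approaches $f^\mp$ as $n\to\pm\infty$.*

*(iii) $f_n^\pm$ depend continuously on the row, among rows with a common margin in (2.5).*

**Proof.** The reflection $x_n\to-x_{-n}$, that is $u_n\to-1/u_{-n}$, is a symmetry, so it suffices to construct $f^+$. For real $\lambda$ use the coordinate $\eta$ defined by $v=e(\eta+\lambda)$. By (P2) and (P3),

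$$
M_n:\quad x_{n+1}\mapsto x_{n+1}-\alpha,\qquad x_n-\alpha\mapsto x_n\pmod{4K}.\tag{2.8}
$$

*Step #1.* Let $0<\lambda<\alpha$. By (P5), $M_n$ maps $J_n=[x_{n+1},x_n-\alpha+4K]$ onto $I_n=[x_n,x_{n+1}-\alpha]$, reversing orientation. By (2.5), $I_{n+1}$ lies in $J_n$ and avoids its right endpoint. Hence $M_nM_{n+1}$ maps $I_{n+2}$ into the interior of $I_n$, uniformly in $n$, and contracts the Hilbert metrics of these intervals by a fixed factor.

There is therefore exactly one solution with $\eta_n\in I_n$ for all $n$, and it attracts exponentially as $n$ decreases. By (2.7), $f^+$ and $f^-$ are uniformly separated. In the coordinate $(v-f_n^+)/(v-f_n^-)$ the recurrence is linear, so the attraction extends to every solution except $f^-$. This proves (ii).

*Step #2.* Put $F_N=e(x_N+\lambda)$ and $F_n=M_nF_{n+1}$ for $n<N$. These are symmetric elliptic functions on $\mathbb C/2\Lambda$. Lift their coordinates $\eta_n(\lambda)$ continuously, with $\eta_n\in I_n$ on $[0,\alpha]$, and define integers $\nu_n$ by $\eta_n(2K)-\eta_n(0)=4K\nu_n$.

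In $S/4K\mathbb Z$, the number of zeros of $F_n$ minus the number of poles is $2+4\nu_n$, by the argument principle. By symmetry, the sum of the two numbers is $\deg F_n$. So $F_n$ has no poles in $S$, and maps $S$ into the disc, provided that

$$
\deg F_n\le 2+4\nu_n .\tag{2.9}
$$

We prove (2.9) by descending induction, the case $n=N$ being clear.

For $\alpha<\lambda<2K$, lift $M_n$ to the increasing homeomorphism of $\mathbb R$ taking $x_{n+1}$ to $x_{n+1}-\alpha$. It takes $x_n-\alpha+4K$ to $x_n+4K$. By (P2), as $\lambda\downarrow\alpha$ it tends to the constant $x_{n+1}-\alpha$ near $I_{n+1}$, so $\eta_n=M_n\eta_{n+1}$ holds for the lifts. As $\lambda\uparrow2K$ it tends to the constant $x_n+4K$ on $(x_{n+1},x_{n+1}+4K)$.

The matrix $M_n$ has four simple poles on $\mathbb C/2\Lambda$, so it raises the degree by at most $4$. There are two cases.

- If $\eta_{n+1}(0)\ne x_{n+1}$, then $\eta_n(0)=x_n$, and the limit at $2K$ gives $\nu_n=\nu_{n+1}+1$.
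- If $\eta_{n+1}(0)=x_{n+1}$, then $F_{n+1}$ meets the kernel of $M_n$ at the four points of $\Lambda/2\Lambda$, so the degree does not increase. Monotonicity gives $\eta_n(2K)\ge x_n+4K\nu_{n+1}$. Since $\eta_n(0)<x_n+4K$, we get $\nu_n\ge\nu_{n+1}$.

In both cases (2.9) is preserved.

*Step #3.* As $N\to\infty$, the functions $F_n$ form a normal family on $S\cup(0,\alpha)\cup(-S)$, since locally they omit an arc of the circle. They converge on $(0,\alpha)$ by Step #1, hence throughout by Vitali's theorem. The limit is antiperiodic and so not a unimodular constant, which gives (i). Normality and the uniqueness in (ii) give (iii). $\square$

By (P2), $y_n^\pm\to x_{n\pm1}$ as $\lambda\uparrow\alpha$.

### 2.3. The initial value problem

Let $x$ be admissible and $\mu\in(0,2K)\setminus\{\alpha\}$. We call a row $y$ a *Bäcklund transform* of $x$ with parameter $\mu$ if $v_n=e(y_n)$ solves (2.6) at $\lambda=\mu$ and

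$$
\mu<\inf_n\,(y_n-x_n)\le\sup_n\,(y_n-x_n)<4K-\mu .\tag{2.10}
$$

**Lemma 2.** *Suppose that $y$ lies in a continuous family of Bäcklund transforms of $x$ along which $y_n\to x_{n+1}$ for each $n$. Then $y$ is admissible, and its Weyl functions are $L_\mu(\lambda;u_n,v_n)f_n^\pm$.*

**Proof.** By (2.10), $|H_\mu(u_n,v_n)|\ge c$, so (2.4) gives $|H_\alpha(v_n,v_{n+1})|\ge c$. The maps $L_\mu(\alpha;u_{n+1},v_{n+1})$ lie in a compact subset of $PGL_2$ and send $u_n,u_{n+2}$ to $v_n,v_{n+2}$. Hence $|v_{n+2}-v_n|\ge c$. Thus $y_{n+1}-y_n$ cannot cross $\alpha$, and $y_{n+2}-y_n$ cannot cross $4K$, along the family. The same bounds give the margins in (2.5).

For $\lambda\in(0,\alpha)\setminus\{\mu\}$, the maps $L_\mu(\lambda;u_n,v_n)$ lie in a compact set and intertwine the two recurrences, by (2.3). They therefore preserve the asymptotic characterisation of $f^\pm$ in Lemma 1(ii). Analytic continuation completes the proof. $\square$

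**Theorem 1.** *Every admissible row $x_{n,0}$ extends to exactly one real array $x_{n,m}$ on $\mathbb Z^2$ such that $u=e(x)$ solves Q4 and*

$$
x_{n,m+1}-x_{n,m}>\beta,\qquad x_{n+1,m}-x_{n,m+1}>\alpha-\beta .\tag{2.11}
$$

*All its rows are admissible, and*

$$
\tilde f^\pm=L_\alpha(\lambda;u,\tilde u)f^\pm,\qquad \hat f^\pm=L_\beta(\lambda;u,\hat u)f^\pm .\tag{2.12}
$$

**Proof.** If row $m$ is admissible, then (2.11) and Lemma 1(ii) determine row $m\pm1$ to be $y^\pm(\beta)$. Apply Lemma 2 to the family $y^+(\mu)$, $\beta\le\mu<\alpha$, and use the reflection for $y^-$. The result follows by induction on $|m|$. $\blacksquare$

## 3. From the seed solution to finite-energy solutions

### 3.1. The seed

Fix $0<\theta<2K-\alpha$ and put $\omega=2K-\theta$. We call $(-\theta,0)$ the *band*, and set $\Omega=\mathbb C\setminus([-\theta,0]+\Lambda)$.

Following [11], seeds are fixed points of the Bäcklund transformation, here with parameter $-\theta$. With $c_\lambda=s(\lambda)s(\lambda+\theta)$ and $d_\lambda=(s(\lambda+\theta)-s(\lambda))/s(\theta)$, the addition formula for $\mathrm{sn}$ gives

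$$
\begin{aligned}
B_\lambda(u,v):=\frac{Q_{\lambda,-\theta}(u,v,u,v)}{s(\theta)}&=u^2+v^2-2d_\lambda uv-c_\lambda(1+u^2v^2)\\
&=\frac{s(\lambda+\theta)H_\lambda+s(\lambda)H_{\lambda+\theta}}{s(\lambda+\theta)+s(\lambda)} .
\end{aligned}\tag{3.1}
$$

For $0<\lambda<\omega$ the last expression is a convex combination. By (P5), $B_\lambda(e(x),e(y))$ then has one zero $y=\Sigma_\lambda(x)$ in $(x+\lambda,x+\lambda+\theta)$. Its other zero is $\Sigma_\lambda^{-1}(x)$.

A *seed row* is one with $x_{n+1}=\Sigma_\alpha(x_n)$. It is admissible because $\alpha+\theta<2K$. An admissible row has *finite energy* if

$$
\epsilon_n:=x_{n+1}-\Sigma_\alpha(x_n)\quad\text{satisfies}\quad\sum_n\epsilon_n^2<\infty .\tag{3.2}
$$

The roots of $B_\lambda(u,\cdot)$, for $u=e(x)$, are

$$
g^\pm(\lambda;x)=u\,\frac{d_\lambda\pm\sqrt{-2c_\lambda(\kappa-\operatorname{Re}u^2)}}{1-c_\lambda u^2},\qquad \kappa=\frac{1-\mathrm{cn}\,\theta\,\mathrm{dn}\,\theta}{s(\theta)^2}>1 .\tag{3.3}
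$$

They are meromorphic and distinct on $\Omega$, and both equal $u$ at $\lambda=0$ and $\lambda=-\theta$. On the band they lie off the unit circle and are mirror images in it.

They are also the fixed points of $L_{-\theta}(\lambda;u,u)$. So by (2.3) they solve (2.6) along a seed row. Being uniformly separated for $0<\lambda<\alpha$, they are its Weyl functions, by Lemma 1(ii). We choose the sign so that $g^\pm=f^\pm$. The solution generated by a seed row is the seed of [11],

$$
u_{n,m}=\sqrt{k_*}\,\mathrm{sn}(\xi_0+n\alpha_*+m\beta_*;k_*),\qquad k_*+1/k_*=2\kappa,
$$

in which $\Sigma_\alpha$ and $\Sigma_\beta$ act as the translations by $\alpha_*$ and $\beta_*$.

### 3.2. Conserved quantities and growth rates

Write $a=f^+$ and $b=1/f^-$. Both map $S$ into the disc, and their values on the band are understood as limits from above. An admissible row is a *Szegő row* if $f_0^\pm$ are meromorphic on $\Omega$, and $\log(1-|a_0|^2)$ and $\log(1-|b_0|^2)$ are locally integrable on the band. It is *reflectionless* if also $b_0=\bar a_0$ almost everywhere on the band.

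The *eigenvalues* of a Szegő row are the points of $(0,\omega)$ where $f^+=f^-$. By (2.7) and $f_n^\pm(\alpha)=u_{n\pm1}$, they form a set $\mathcal E\subset(\alpha,\omega)$ which can accumulate only at $\omega$. Seed rows are reflectionless and have no eigenvalues.

At each site $z=(n,m)$ define

$$
\Delta=\frac{|1-ab|^2}{(1-|a|^2)(1-|b|^2)}\ge1,\qquad
W=\frac1{f^--f^+}\begin{pmatrix}f^++f^-&-2f^+f^-\\2&-f^+-f^-\end{pmatrix},\tag{3.4}
$$

where $\Delta$ is taken on the band. The matrices $\Pi^\pm=(1\mp W)/2$ are the projections onto $f^\pm$ along $f^\mp$.

**Lemma 3.** *If the initial row is a Szegő row, so are all rows, and $\mathcal E$ and $\Delta$ do not depend on $z$. The following hold uniformly in $z$.*

*(i) $\|W\|\le C/|\operatorname{Im}\lambda|$ for $|\operatorname{Im}\lambda|\le K'/2$. Also, $W$ is locally bounded on $\Omega\setminus(\mathcal E+\Lambda)$ and has simple poles at $\mathcal E$.*

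*(ii) $\int_I|\log(1-|a|^2)|\,d\lambda\le C_I$ for each compact interval $I$ of the band.*

*(iii) $|H_\alpha(u,\tilde u)|\ge c$ and $|H_\beta(u,\hat u)|\ge c$, and the rows have a common margin in (2.5).*

**Proof.** The maps (2.12) are invertible on $(\alpha,\omega)$ and are disc automorphisms on the band. Since $\Delta$ is a function of the hyperbolic distance between $a$ and $\bar b$, the first assertion follows.

(i) The entry $W_{11}=(1+ab)/(1-ab)$ has positive real part in $S$, and all entries are bounded there by $|1+W_{11}|$. On $\operatorname{Im}\lambda=K'/2$ the function $a$ is real and antiperiodic, so $W_{11}=1$ somewhere in each period. The Schwarz–Pick lemma and symmetry give the first bound, which forces the poles to be simple.

Near a real point $\lambda_0$ where $W$ is holomorphic, apply the maximum principle to $((\lambda-\lambda_0)^2-r^2)W$. On $|\lambda-\lambda_0|=r$ the scalar factor has modulus $2r|\operatorname{Im}\lambda|$. This gives local boundedness.

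(ii) We have $(1-|a|^2)^{-1}\le\Delta\operatorname{Re}W_{11}$, and $\log\Delta\in L^1(I)$. The integral $\int_I\operatorname{Re}W_{11}$ is bounded, since $\operatorname{Re}W_{11}$ is positive, harmonic and bounded at an interior point.

(iii) Fix $I$. By (ii), for each edge there is $\lambda\in I$ at which $|a|\le1-c$ at both ends. The automorphism $L(\lambda)$ of that edge then lies in a fixed compact set, so $|\det L|\ge c\|L\|^2$. The lower left entry of (2.1) is bounded away from zero, so $|H|\ge c$. Finally, (i) at $\lambda=\alpha$ gives $|u_{n+1,m}-u_{n-1,m}|\ge c$. $\square$

By (i), the functions $f_z^\pm$ are equicontinuous and uniformly separated on compact subsets of $\Omega\setminus(\mathcal E+\Lambda)$.

Let $G_\alpha$ and $G_\beta$ be the Green functions of the slit torus $\Omega/\Lambda$ with poles at $\alpha$ and $\beta$. Thus $G_\alpha$ vanishes on the slit, and $G_\alpha=-\log|\lambda-\alpha|+O(1)$ near $\alpha$.

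For $d=(d_1,d_2)\in\mathbb Z^2$, let $T=T_{z,d}(\lambda)$ be the product of the Lax matrices along a path from $z$ to $z+d$, scaled to determinant one. If the vector $\psi^\pm$ represents $f_z^\pm$, put

$$
\gamma^\pm=2\log\big(\|\psi^\pm\|/\|T\psi^\pm\|\big).
$$

This is the logarithm of the spherical derivative of $T$ at $f_z^\pm$.

**Lemma 4.** *As $|d|\to\infty$,*

$$
\gamma^\pm=\pm(d_1G_\alpha+d_2G_\beta)+o(|d|),\tag{3.5}
$$

*uniformly in $z$ and locally uniformly on $\Omega'=\Omega\setminus((\mathcal E\cup\{\alpha,\beta\})+\Lambda)$. For seeds the estimate is also uniform in the seed.*

**Proof.** We use only the bounds of Lemma 3, which are uniform over seeds because there $\Delta=1$. By (P4), $\gamma^\pm$ are invariant under $\Lambda$ and under conjugation. Lemma 3(iii) gives

$$
|\gamma^\pm|\le C|d|\Big(1+\log^+\frac1{\operatorname{dist}(\lambda,\{0,\alpha,\beta\}+\Lambda)}\Big).\tag{3.6}
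$$

Locally in $\Omega'$, uniform separation gives $\gamma^++\gamma^-=O(1)$. By equicontinuity, $\gamma^+$ is locally within $O(1)$ of a harmonic function, namely $\log|dT/dv|$ at $f_z^+$ in suitably rotated charts. So any sequence with $|d|\to\infty$ has a subsequence along which $d/|d|\to(t_1,t_2)$ and $\gamma^+/|d|\to h$, with $h$ harmonic on $\Omega'$. We must show that $h=t_1G_\alpha+t_2G_\beta$.

By (3.6), the singularities of $h$ at $\mathcal E$ are removable. At $\lambda=\alpha$ the kernel of $L_\alpha$ is $f^+(\alpha)$, which is separated from $f^-$. So near $\alpha$, each forward step in $n$ contributes $\log|\lambda-\alpha|+O(1)$ to $\gamma^-$, and each step in $m$ contributes $O(1)$. Hence $h=-t_1\log|\lambda-\alpha|+O(1)$. The same argument applies at $\beta$.

In $S$, $\gamma^+$ is within $\log2$ of the harmonic function $\log|(dT/dv)(a_z)|$. Near a compact interval $I$ of the band this function is $O(|d|)$. Its boundary values are

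$$
\log\frac{1-|a_{z+d}|^2}{1-|a_z|^2},
$$

which are bounded in $L^1(I)$. The Poisson formula in a half-disc shows that $h$ vanishes on the band, from both sides by symmetry.

At the tips of the slit $h$ grows at most logarithmically. Odd reflection in a square-root coordinate shows that it tends to zero there too. The maximum principle now identifies $h$. $\square$

### 3.3. Finite-energy rows

**Lemma 5.** *Every finite-energy row is a Szegő row.*

**Proof.** By reflection it suffices to treat $f^+$, and by (2.6) it suffices to treat $f_n^+$ for large $n$.

*Step #1.* Let $\alpha\le\lambda_0<\omega$. There is $j$ such that, for every seed, $M_0\cdots M_{j-1}$ has spherical derivative less than $1/4$ at $g^+(\lambda_0;x_j)$. This follows from Lemma 4, or from (P2) if $\lambda_0=\alpha$.

For our row, with $n$ large and $\lambda$ near $\lambda_0$, the block $M_n\cdots M_{n+j-1}$ is therefore a contraction from a disc of fixed small radius about $g^+(\lambda_0;x_{n+j})$ into the corresponding disc about $g^+(\lambda_0;x_n)$. The unique solution lying in these discs is analytic in $\lambda$. It agrees with $f_n^+$ for nonreal $\lambda$, because $f_n^+$ approaches $g^+(\lambda;x_n)$ as $n\to\infty$, by Lemma 1(iii). So $f^+$ is meromorphic on $\Omega$.

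*Step #2.* Fix $I=[\lambda_1,\lambda_2]$ in the band, and a closed triangle $D\subset S\cup I$ with base $I$. Modify the row by setting $\epsilon_n=0$ for $n\ge N$. The constants below do not depend on $N$. Put

$$
\zeta_n=\frac{f_n^+-g^+(\lambda;x_n)}{1-f_n^+/g^-(\lambda;x_n)} .
$$

The functions $g^+$ and $1/g^-$ continue analytically through the band and have modulus at most $1-c$ on $D$. So the $\zeta_n$ are uniformly bounded on $D$, and $\zeta_N=0$. For $n\ge n_0$, with $n_0$ large, (2.6) becomes

$$
\zeta_n=\frac{\rho_n\zeta_{n+1}+\delta_n}{1+\delta_n'\zeta_{n+1}},\qquad \delta_n,\delta_n'=O(|\epsilon_n|),\tag{3.7}
$$

with coefficients holomorphic near $D$. On the band this is a disc automorphism, so $|\rho_n|=1$ there.

For seeds, $j^{-1}\log|\rho_n\cdots\rho_{n+j-1}|\to-G_\alpha$ by Lemma 4. These functions are uniformly bounded, harmonic and zero on the band, so by reflection the convergence holds in $C^1(D)$. Hopf's lemma gives $G_\alpha\ge c\operatorname{Im}\lambda$ on $D$. Fixing a large $j$ and increasing $n_0$, we obtain $|\rho_n\cdots\rho_{n+j-1}|\le \exp(-c\operatorname{Im}\lambda)$ on $D$ for our row as well. Iterating $\zeta_n=\rho_n\zeta_{n+1}+O(|\epsilon_n|)$ and using Young's inequality gives

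$$
\Big(\sum_{n\ge n_0}|\zeta_n|^2\Big)^{1/2}\le\frac{C\|\epsilon\|_2}{\operatorname{Im}\lambda}.\tag{3.8}
$$

On $I$, equation (3.7) gives

$$
\log\frac{1-|\zeta_{n+1}|^2}{1-|\zeta_n|^2}=\log\frac{|1+\delta_n'\zeta_{n+1}|^2}{1-|\delta_n|^2}=2\operatorname{Re}(\delta_n'\zeta_{n+1})+O(\epsilon_n^2).
$$

Multiply by $w=(\lambda-\lambda_1)(\lambda_2-\lambda)$, sum over $n$, and integrate over $I$. Move the integral of $w\sum\delta_n'\zeta_{n+1}$ to the other two sides of $D$, where $|w|\le C\operatorname{Im}\lambda$. Then (3.8) yields

$$
-\int_Iw\log(1-|\zeta_{n_0}|^2)\,d\lambda\le C\|\epsilon\|_2^2 .
$$

As $N\to\infty$, the functions $\zeta_{n_0}$ converge boundedly inside $D$, hence weakly on $I$. Since $-\log(1-|\zeta|^2)$ is convex, the inequality passes to the limit. $\square$

## 4. $N$-soliton solutions and the Bäcklund transformation

**Theorem 2.** *Let $N\ge0$ and $\alpha<\mu_1<\dots<\mu_N<\omega$. Every reflectionless row with exactly these eigenvalues arises from a seed row by $N$ Bäcklund transformations, with parameters $\mu_N,\dots,\mu_1$, through admissible rows.*

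*Conversely, these transformations turn any seed row into such a row, provided that at each step, with parameter $\mu$, the constant of integration is chosen in the nonempty interval*

$$
y_0^+(\mu)<y_0<y_0^-(\mu)+4K .\tag{4.1}
$$

Here the lifts $y_n^\pm$ are continued from $(0,\alpha)$ along $(0,\omega)$.

**Remark.** We call these rows *$N$-soliton rows*. Lemma 2 at $\lambda=\beta$, together with (P1), shows that the transformations commute with the evolution in $m$. So the rows generate iterated Bäcklund transforms of the seed, the solutions computed in [11, 12]. By Theorem 1 they are regular on all of $\mathbb Z^2$.

**Proof.** *Step #1.* Let $x$ be a Szegő row with no eigenvalue in $(\alpha,\mu)$, where $\alpha<\mu<\omega$. We claim that

$$
y_n^+(\lambda)\ge x_{n+1}-\alpha+\lambda\qquad(\alpha\le\lambda\le\mu,\ n\in\mathbb Z).
$$

Equality holds at $\lambda=\alpha$. Suppose the claim holds up to $\lambda_*<\mu$. By (2.5) and equicontinuity, $y_{n+1}^+-\lambda\ge x_{n+1}$ for all $n$ and all $\lambda$ slightly beyond $\lambda_*$. Applying the increasing lift of $M_n$ from Lemma 1 extends the claim beyond $\lambda_*$, which proves it.

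By reflection, $y_n^-\le x_{n-1}+\alpha-\lambda$. Also $y_n^+<y_n^-+4K$ before the first eigenvalue, with equality at it. The maps $M_n$ carry the arcs $[y_n^+,y_n^-+4K]$ onto one another. So every solution of (2.6) in these arcs satisfies (2.10).

Such a solution can be deformed to $y^+(\mu)$, after which $\mu$ can be decreased to $\alpha$. Thus Lemma 2 applies. The new row is a Szegő row with the same $\Delta$, by (P5), and it has the same eigenvalues apart from $\mu$.

*Step #2.* Write $L=L_\mu(\lambda;u_n,v_n)$. Suppose that $\mu$ is not an eigenvalue and that (4.1) holds. Then neither $f_n^+(\mu)$ nor $f_n^-(\mu)$ is the kernel $v_n$ of $L(\mu)$. Both new Weyl functions therefore equal $u_n$ at $\mu$, so $\mu$ has become an eigenvalue.

Suppose instead that $\mu$ is an eigenvalue, so that $v_n=f_n^\pm(\mu)$. The residue of $W$ is nilpotent with kernel $v_n$. Near $\mu$ write $L=U\operatorname{diag}(\lambda-\mu,1)V$, with $U,V$ holomorphic and invertible. Then

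$$
VWV^{-1}=\begin{pmatrix}w_1&w_2\\w_3&-w_1\end{pmatrix},
$$

where only $w_2$ has a pole. The relation $w_1^2+w_2w_3=1$ forces $w_3(\mu)=0$. Hence the new matrix $LWL^{-1}$ is holomorphic at $\mu$, and the eigenvalue has been removed.

The Bäcklund relation is symmetric, so induction reduces the theorem to the case $N=0$.

*Step #3.* Let $x$ be reflectionless with no eigenvalues. Since $b=\bar a$ on the band, $a$ continues through it as $\overline{b(\bar\lambda)}=f^-(\lambda)$. By the maximum principle, $|a|<1$ on the band. So continuation through the band exchanges $f^+$ and $f^-$, and changes the sign of $W$.

Thus $\sqrt\lambda\,W$ is holomorphic in a punctured disc about $0$. By Lemma 3(i), $(\lambda^2-r^2)\sqrt\lambda\,W=O(r^{3/2})$ on $|\lambda|=r$. Cauchy's estimates as $r\to0$ show that the singularity is removable.

The matrix $\sqrt\lambda\,W$ is traceless with determinant $-\lambda$. Its value at $0$ is therefore a nonzero nilpotent, whose kernel is the common limit of $f_n^\pm$. By (2.7) this limit is $u_n$. In the same way $\sqrt{-\theta-\lambda}\,W$ is holomorphic at $-\theta$, where its value is a nonzero nilpotent with kernel $f_n^\pm(-\theta)$.

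Let $W^0$ be the matrix (3.4) of the seed passing through $x_n$. By (3.3), both of its nilpotents have kernel $u_n$. The function $\operatorname{tr}(WW^0)$ is elliptic with period lattice $\Lambda$, and has at most simple poles at $0$ and $-\theta$.

For nonzero nilpotent $2\times2$ matrices, the trace of the product vanishes exactly when the kernels agree. So the residue at $0$ vanishes. The residue at $-\theta$ then vanishes too, which gives $f_n^\pm(-\theta)=u_n$ for every $n$.

Now (2.6) at $\lambda=-\theta$ reads $B_\alpha(u_n,u_{n+1})=0$. The root $x_{n+1}=\Sigma_\alpha^{-1}(x_n)+4K$ would give $x_{n+2}\ge x_n+4K$, contrary to (2.5). Hence $x$ is a seed row. $\blacksquare$

## 5. Soliton resolution

By Lemma 3(iii), the translates of the rows of a solution with Szegő initial row form a precompact set, and all their limits are admissible. We now determine these limits.

**Theorem 3.** *Let $x_{n,m}$ be the solution of Theorem 1 with a finite-energy initial row, or more generally with any Szegő initial row. Let $\mu_1<\mu_2<\cdots$ be its eigenvalues, of which there may be none, finitely many or infinitely many. There are integers $n_j(m)$ with*

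$$
\lim_{|m|\to\infty}\frac{n_j(m)}m=-\frac{G_\beta(\mu_j)}{G_\alpha(\mu_j)} .\tag{5.1}
$$

*These velocities are pairwise distinct, and the following hold.*

*(a) For each $j$, every limit point of the rows $(x_{n_j(m)+n,\,m})_{n\in\mathbb Z}$ as $|m|\to\infty$ is a one-soliton row with eigenvalue $\mu_j$.*

*(b) For every $\varepsilon>0$ there is $M$ such that*

$$
|x_{n+1,m}-\Sigma_\alpha(x_{n,m})|<\varepsilon
$$

*whenever $|m|\ge M$ and $|n-n_j(m)|\ge M$ for all $j\le M$.*

**Remark.** Part (b) asserts uniform convergence to the family of seeds. The phase of the seed may vary from place to place, as it does for the Toda lattice on a periodic background [16].

**Proof.** *Step #1.* We show that the limit of any convergent sequence of rows centred at sites $z_i\to\infty$ is reflectionless. Denote by $a_i,b_i$ the functions at $z_i$, by $a,b$ their limits, and by $a_0,b_0$ the functions at the origin.

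We may assume that $z_i/|z_i|\to(t_1,t_2)$. Put $h=t_1G_\alpha+t_2G_\beta$. Since $h\not\equiv0$, its upward normal derivative has only isolated zeros on the band. Take a point $\lambda_0$ where this derivative is positive. The negative case is the same with $a$ and $b$ exchanged.

Let $D\subset S$ be a small half-disc centred at $\lambda_0$, with diameter $I$. Choose $T_i=T_{0,z_i}$ holomorphic near $\bar D$, so that $T_i\in SU(1,1)$ on $I$. Define zero-free functions $A_i^\pm$ by

$$
T_i\binom{a_0}1=A_i^+\binom{a_i}1,\qquad T_i\binom1{b_0}=A_i^-\binom1{b_i}.
$$

Taking determinants gives

$$
A_i^+A_i^-=\frac{1-a_0b_0}{1-a_ib_i}.\tag{5.2}
$$

On $I$ we have $|A_i^+|^2=(1-|a_0|^2)/(1-|a_i|^2)$, and likewise for $A_i^-$. By (3.4), the ratio $(1-|a_z|^2)/(1-|b_z|^2)$ lies between $1/(4\Delta)$ and $4\Delta$ at every site. The same bounds therefore hold for $|A_i^+/A_i^-|$.

Let $O_i$ and $O$ be outer functions in the upper half-plane with moduli $|A_i^+/A_i^-|^{1/2}$ and $4\Delta$ on $I$, and modulus $1$ elsewhere. The function $O$ exists by the Szegő condition, and $|O_i|^{\pm1}\le|O|$. Put

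$$
\Theta_i=\frac{A_i^+}{A_i^-O_i^2}.
$$

The harmonic functions $|z_i|^{-1}\log|\Theta_i|$ are uniformly bounded on $D$ by (3.6), and they vanish on $I$. By Lemma 4 they converge to $-h$, and by reflection the convergence is $C^1$ near $\lambda_0$. After shrinking $D$ and $I$, we thus have $|\Theta_i|\le1$ for large $i$, and $\Theta_i\to0$ inside $D$.

Set

$$
\xi_i^+=\Theta_i^{-1/2}A_i^+\binom{a_i}1,\qquad \xi_i^-=\Theta_i^{1/2}A_i^-\binom1{b_i}.
$$

By (5.2), $\|\xi_i^\pm/O\|\le C|1-a_ib_i|^{-1/2}$. The functions $(1-a_ib_i)^{-1}$ have positive real part and are bounded at an interior point, so by Smirnov's theorem they are bounded in $H^{3/4}(D)$. Hence $\xi_i^\pm/O$ are bounded in $H^{3/2}(D)$.

Along a subsequence they converge to limits $\xi^\pm/O$, locally uniformly in $D$ and weakly on $I$. The limits are multiples of $(a,1)^T$ and $(1,b)^T$. By (5.2) they are not identically zero, so they are nonzero almost everywhere on $I$. In the same sense, $\Theta_i\xi_i^+/O\to0$.

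The involution $(\psi_1,\psi_2)^*=(\bar\psi_2,\bar\psi_1)$ commutes with $SU(1,1)$. Almost everywhere on $I$, write

$$
\binom{a_0}1^*=\kappa_1\binom1{b_0}+\kappa_2\binom{a_0}1 .
$$

Applying $T_i$ and multiplying by the unimodular factor $\Theta_i^{1/2}$ gives

$$
(\xi_i^+)^*=\kappa_1\xi_i^-+\kappa_2\Theta_i\xi_i^+ .
$$

Take weak limits on subsets of $I$ where $\kappa_1$, $\kappa_2$ and $O$ are bounded. The result is $(\xi^+)^*=\kappa_1\xi^-$, so $b=\bar a$ almost everywhere on $I$. Varying $\lambda_0$ gives this almost everywhere on the band.

As in Step #3 of Theorem 2, $a$ then continues through the band with $|a|<1$. By Lemma 3(i), the matrices $W_{z_i}$ converge on $\Omega\setminus(\mathcal E+\Lambda)$, and the limit has at most simple poles. So the limit row is a reflectionless Szegő row. Its eigenvalues are those $\mu\in\mathcal E$ at which the residues of $W_{z_i}$ do not tend to zero.

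*Step #2.* We locate the residues. Fix $\mu\in\mathcal E$, and let $R_z$ be the residue of $W_z$ at $\mu$. It is a nonzero nilpotent, so

$$
R_z=\psi_z\psi_z^T\begin{pmatrix}0&1\\-1&0\end{pmatrix},\qquad \psi_{z+d}=\pm T_{z,d}(\mu)\psi_z .
$$

In particular, $\|R_z\|\|R_{z+d}\|=\|T_{z,d}(\mu)R_z\|^2$.

Now $\mp T_{z,d}(\mu)R_z/2$ is the residue of $T_{z,d}\Pi_z^\pm$, whose norm is $\exp(-\gamma^\pm/2)\|\Pi_z^\pm\|$. Integrate over a small circle about $\mu$, choose the better sign, and apply Lemma 4. For every $\varepsilon>0$ this gives

$$
\|R_z\|\|R_{z+d}\|\le C_\varepsilon\exp\big(-|d_1G_\alpha(\mu)+d_2G_\beta(\mu)|+\varepsilon|d|\big).\tag{5.3}
$$

Thus $\|R_{n,m}\|$ attains its maximum over $n$ at some point $n_\mu(m)$.

These maxima are bounded below. Suppose that they tend to zero along a sequence of rows. Centre the rows at the maxima and pass to a limit. The normalised vectors $\psi$ converge to a bounded nonzero solution $\psi_n$ of the limiting linear recurrence at $\lambda=\mu$.

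All limiting residues vanish, so the limiting projections $\Pi_n^\pm$ are holomorphic at $\mu$. Lemma 4 on a circle about $\mu$ and the maximum principle give

$$
\|T_{n,\pm j}(\mu)\Pi_n^\pm(\mu)\|\le C\exp(-cj)\qquad(j\ge0),
$$

where $T_{n,\pm j}$ is the transfer from $n$ to $n\pm j$. Hence $\Pi_0^\pm\psi_0=T_{\mp j,\pm j}\Pi_{\mp j}^\pm\psi_{\mp j}\to0$. This gives $\psi_0=0$, a contradiction.

Now (5.3), with $z=0$ and $d=(n_\mu(m),m)$, proves (5.1). Taking $z=(n_\mu(m),m)$ and $d_2=0$ instead gives

$$
\|R_{n_\mu(m),m}\|\ge c,\qquad \|R_{n,m}\|\le C\exp(-c|n-n_\mu(m)|),\tag{5.4}
$$

with constants depending on $\mu$. We set $n_j=n_{\mu_j}$.

*Step #3.* We show that the velocities are distinct. Otherwise $h=G_\beta-tG_\alpha$, for some $t>0$, vanishes at two points $\mu<\mu'$ of $(\alpha,\omega)$.

By the maximum principle, every component of $\{h>0\}$ in $\Omega/\Lambda$ contains $\beta$, and every component of $\{h<0\}$ contains $\alpha$. A zero of a nonconstant harmonic function is accessible from both sets. So there are paths from $\beta$ to $\mu$ and from $\alpha$ to $\mu'$ on which $h>0$ and $h<0$ respectively, except at their final points.

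Since $h(\bar\lambda)=h(\lambda)$, we may fold both paths into the annulus $\{0\le\operatorname{Im}\lambda\le K'/2\}/2K\mathbb Z$, where they remain disjoint. But their endpoints $\beta<\alpha<\mu<\mu'$ interlace on one boundary circle, so they must cross. This is a contradiction.

*Step #4.* Consider a limit of rows centred at $(n_j(m),m)$. By Step #3, $|n_j(m)-n_{j'}(m)|\to\infty$ for $j'\ne j$. By Step #1 and (5.4), the limit is reflectionless with the single eigenvalue $\mu_j$. Theorem 2 gives (a).

If (b) failed for every $M$, the offending sites would yield a limit row with $|x_1-\Sigma_\alpha(x_0)|\ge\varepsilon$. By Step #1 and (5.4), this row is reflectionless and has no eigenvalues. Theorem 2 makes it a seed row, which is a contradiction. $\blacksquare$

## 6. Concluding remarks

The soliton solutions of the ABS equations were obtained in [8, 11, 12] as special families. For Q4, the equation left out of both [8] and [14], we have shown that they govern the general solution of finite energy. The eigenvalues of the initial row determine which solitons emerge, and (5.1) gives their velocities. No other localised structure survives. The degree count (2.9) takes the place of self-adjointness, and the residue theorem on the elliptic curve takes the place of an inverse scattering calculation.

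Our results concern the real form of Q4 with $|u|=1$ and data obeying (2.5). Theorem 3 gives no rate of decay for the radiation, and it does not assert that the soliton phases converge. These questions remain open, as do the other real forms of Q4 and the corresponding statement for Q3 on the exponentially growing backgrounds of [8].
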